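# Sequential Dominance to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential dominance expresses neutrino masses and mixing angles as an expansion in the subdominant see-saw contributions. The expansion has so far been known only at its first few orders, for restricted couplings and without error bounds. We obtain it to all orders, with an explicit remainder, for arbitrary complex couplings and any number of right-handed neutrinos. It converges if the dominant contribution outweighs all the others together, both in the mass matrix and in its adjugate, and neither threshold can be improved. We also find necessary and sufficient conditions on the light masses. If the dominant neutrino has no electron coupling, current data force the expansion parameter to exceed 0.36, whatever the phases and the lightest mass, while 0.41 is attainable. In the two right-handed neutrino limit, the same texture zero implies a lower bound on the flavoured leptogenesis asymmetries proportional to $|\sin\delta|$. The proofs are given in the appendices.

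## 1 Introduction

### 1.1 Overview for the non-specialist

In the see-saw mechanism every heavy right-handed neutrino adds one term to the mass matrix of the light neutrinos. King proposed that these terms have very different sizes [1,2]. The largest then fixes the atmospheric mass and mixing, and the second largest fixes the solar mass and mixing. Large mixing angles become ratios of Yukawa couplings, and a mass hierarchy needs no cancellations. This is sequential dominance.

The resulting formulae are the first terms of a series, whose parameter is usually taken to be the light mass ratio $m_2/m_3\approx0.17$. Any single mass matrix can of course be diagonalised numerically. To draw conclusions about whole classes of models, however, one must know when the series converges and how large its remainder can be. The question is now a practical one, since two of the mixing angles are measured at the per cent level [3].

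### 1.2 About this paper

The leading order results are reviewed in [1,4]. The most accurate extension known to us is that of Antusch, Boudjemaa and King [5], who calculated the next two orders. They assume a small reactor angle and a third right-handed neutrino coupled only to the tau, and they test the accuracy on numerical examples. With just two right-handed neutrinos the diagonalisation is known exactly [6].

Here we remove these restrictions, give every order, and prove convergence up to the optimal threshold. One ingredient is a perturbation lemma which doubles the range of convergence guaranteed by the standard criterion. The other is that the adjugate of a see-saw matrix is again a see-saw matrix, so that one lemma solves both the atmospheric and the solar sectors.

Section 2 sets up the notation. Section 3 contains the main result and compares it with earlier work. Section 4 gives the bounds on the masses, the expansion parameter and leptogenesis, and section 5 concludes. Appendix A proves the lemma, and Appendices B–D prove the results of section 4.

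## 2 The See-Saw Mechanism

We work at tree level and neglect renormalisation group running. The charged lepton masses and the $N\geq2$ right-handed neutrino masses $M_k$ are taken diagonal. Let $v_k$ be the $k$th column of the Dirac mass matrix divided by $\sqrt{M_k}$. Dropping an overall sign, the light mass matrix is

$$m=\sum_{k=1}^N v_kv_k^T=\sum_{i=1}^3m_i\,u_iu_i^T. \tag{2.1}$$

Here $0\le m_1\le m_2\le m_3$, and the $u_i$ are the columns of the lepton mixing matrix $U$. We use the standard angles for normal ordering, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

We call $w_k=|v_k|^2$ the *strength* of the $k$th neutrino. It is the effective mass $\tilde m_k$ of leptogenesis. We order the strengths as $w_1\ge w_2\ge\dots$, independently of the ordering of the $M_k$, and write

$$W=\sum_{k\ge2}w_k,\qquad W'=\sum_{k\ge3}w_k,\qquad v_{jk}=v_j\times v_k .$$

The two expansion parameters will be

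$$\rho=\frac{W}{w_1},\qquad \tilde\rho=\frac1{|v_{12}|^2}\sum_{j<k,\;(j,k)\neq(1,2)}|v_{jk}|^2 . \tag{2.2}$$

In the notation of [1],

$$v_1=\frac{(d,e,f)^T}{\sqrt Y},\qquad v_2=\frac{(a,b,c)^T}{\sqrt X},\qquad v_3=\frac{(a',b',c')^T}{\sqrt{X'}}.$$

For $d=0$ the leading order results of [1], with the auxiliary phases eliminated, are

$$\begin{gathered}m_3\approx\frac{|e|^2+|f|^2}{Y},\qquad m_2\approx\frac{|a|^2}{Xs_{12}^2},\qquad \tan\theta_{23}\approx\frac{|e|}{|f|},\\ \tan\theta_{12}\approx\frac{|a|\sqrt{|e|^2+|f|^2}}{|ec-fb|},\qquad \theta_{13}\approx\frac{|a|\,|e^*b+f^*c|}{(|e|^2+|f|^2)^{3/2}}\frac YX .\end{gathered} \tag{2.3}$$

Whenever we evaluate a formula we use the central values [3]

$$s_{12}^2=0.304,\quad s_{13}^2=0.0224,\quad \sqrt{\Delta m^2_{21}}=8.63\ {\rm meV},\quad \sqrt{\Delta m^2_{31}}=50.14\ {\rm meV}, \tag{2.4}$$

together with $s_{23}^2=0.48$ and the Jarlskog invariant $J=0.0336\sin\delta$.

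## 3 Right-Handed Neutrino Dominance to All Orders

### 3.1 Single Right-Handed Neutrino Dominance

We first ask how the heaviest state of a Majorana mass matrix responds to additional right-handed neutrinos.

**Lemma.** Let $S$ be a complex symmetric matrix whose two largest singular values are $\sigma>\sigma'$, and let $x_0$ be a unit vector with $Sx_0^*=\sigma x_0$. Let $E=\sum_kz_kz_k^T$, and suppose that

$$\eta\equiv\frac{\sum_k|z_k|^2}{\sigma-\sigma'}<1 .$$

For $n\ge1$ define numbers $\lambda_n$, and vectors $x_n$ orthogonal to $x_0$, by

$$\lambda_n=x_0^\dagger Ex_{n-1}^*,\qquad \sigma x_n-Sx_n^*=Ex_{n-1}^*-\sum_{j=1}^n\lambda_jx_{n-j}. \tag{3.1}$$

Then the following statements hold.

1. The series $x=\sum_{n\ge0}x_n$ and $\lambda=\sigma+\sum_{n\ge1}\lambda_n$ converge, and $(S+E)x^*=\lambda x$. The largest singular value of $S+E$ is $|\lambda|$, and it is non-degenerate.

2. The angle $\Theta$ between $x$ and $x_0$ obeys $\Theta\le\frac12\arcsin\eta$.

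3. With $R_n(\eta)=\sqrt{n+1}\,\eta^{n+1}(1-\eta)^{-3/2}$, the remainders obey

$$\Big|x-\sum_{j=0}^nx_j\Big|\le R_n(\eta),\qquad \Big|\lambda-\sigma-\sum_{j=1}^{n+1}\lambda_j\Big|\le\tfrac12(\sigma-\sigma')\,\eta\,R_n(\eta). \tag{3.2}$$

4. If each $z_kz_k^T$ is multiplied by its own parameter $t_k$, the multiple power series for $x$ and $\lambda$ converge absolutely for $\sum_k|t_k||z_k|^2<\sigma-\sigma'$.

The proof is in Appendix A.

Single right-handed neutrino dominance is the case $S=v_1v_1^T$, for which $\eta=\rho$ and $x_0=v_1/|v_1|$. The recursion is then

$$\lambda_n=\sum_{k\ge2}(x_0^\dagger v_k)(x_{n-1}^\dagger v_k),\qquad x_n=\frac1{w_1}\Big[\sum_{k\ge2}(x_{n-1}^\dagger v_k)\,v_k-\sum_{j=1}^n\lambda_jx_{n-j}\Big]. \tag{3.3}$$

For $\rho<1$ it determines $m_3=|\lambda|$ and $u_3\propto x$.

### 3.2 Sequential Dominance

The solar sector is usually reached by further Euler rotations, each of which disturbs the previous one. We use the adjugate matrix instead. Applying the Cauchy–Binet formula to the two forms of Eq. (2.1) gives

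$${\rm adj}\,m=\sum_{j<k}v_{jk}v_{jk}^T=(\det U)^2\left(m_2m_3\,u_1^*u_1^\dagger+m_1m_3\,u_2^*u_2^\dagger+m_1m_2\,u_3^*u_3^\dagger\right). \tag{3.4}$$

This is a see-saw matrix with columns $v_{jk}$. Its heaviest state lies along $u_1^*$ and has singular value $m_2m_3$. The condition $\tilde\rho<1$ says that the column $v_{12}$ dominates it. The use of a cross product for a massless state is familiar [6], and inverse matrices have been used in perturbative diagonalisation by Yang [7].

Let $\tilde x$ and $\tilde\lambda$ be the series obtained from Eq. (3.3) when $v_1$ is replaced by $v_{12}$, $w_1$ by $|v_{12}|^2$, and the other $v_k$ by the other $v_{jk}$. Applying the lemma to Eqs. (2.1) and (3.4) gives our main result.

**Theorem.** If $\rho<1$ and $\tilde\rho<1$, then $m_1<m_2<m_3$, and

$$m_3=|\lambda|,\qquad m_2=\frac{|\tilde\lambda|}{|\lambda|},\qquad m_1=\frac{|\det m|}{|\tilde\lambda|}, \tag{3.5}$$

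$$u_3\propto x,\qquad u_1\propto\tilde x^*,\qquad u_2\propto x^*\times\tilde x . \tag{3.6}$$

In particular,

$$\tan\theta_{23}=\frac{|x_\mu|}{|x_\tau|},\qquad s_{13}=\frac{|x_e|}{|x|},\qquad c_{12}c_{13}=\frac{|\tilde x_e|}{|\tilde x|},\qquad J=\frac{{\rm Im}(x_ex_\mu^*\tilde x_e\tilde x_\mu^*)}{|x|^2|\tilde x|^2}. \tag{3.7}$$

Truncating $x$ and $\tilde x$ at order $n$ changes them by at most $R_n(\rho)$ and $R_n(\tilde\rho)$. The angle $\Theta$ between $u_3$ and $v_1$, and the angle $\tilde\Theta$ between $u_1$ and $v_{12}^*$, are less than $\pi/4$ and satisfy

$$\sin2\Theta\le\rho,\qquad\sin2\tilde\Theta\le\tilde\rho . \tag{3.8}$$

The phases of the columns in Eq. (3.6), and hence the Majorana phases, are fixed by $u_i^\dagger mu_i^*=m_i$. No texture zero or small mixing angle has been assumed.

Through first order the theorem reads

$$u_3\propto v_1+\sum_{k\ge2}\frac{v_1^\dagger v_k}{|v_1|^2}\,v_k^\perp+\dots,\qquad u_1^*\propto v_{12}+\sum_{(j,k)\ne(1,2)}\frac{v_{12}^\dagger v_{jk}}{|v_{12}|^2}\,v_{jk}^\perp+\dots, \tag{3.9}$$

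where $\perp$ removes the component along $v_1$ or $v_{12}$ respectively. For $d=0$ we have $v_{12}\propto(ec-fb,\;fa,\;-ea)^T$. If $v_3$ is neglected, the first non-vanishing terms reproduce Eq. (2.3).

The conventional power counting attaches $t^{k-1}$ to the $k$th neutrino, and hence a relative factor $t^{j+k-3}$ to the term $v_{jk}v_{jk}^T$. By part 4 of the lemma, the series may be regrouped in this way without loss of convergence.

### 3.3 Resummation of the Solar Neutrino

We shall see in section 4.2 that $\rho$ need not be very small. It is then better to treat the second neutrino exactly, by taking $S=v_1v_1^T+v_2v_2^T$ in the lemma.

The two-neutrino solution [6] can be written as a complex rotation [8]. With $g=v_1^\dagger v_2$ and $z=p+iq$,

$$\sqrt\sigma\,x_0=v_1\cos z+v_2\sin z,\qquad \sqrt{\sigma'}\,x_0'=-v_1\sin z+v_2\cos z .$$

The unit vectors $x_0$ and $x_0'$ are orthogonal when

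$$\tan2p=\frac{2\,{\rm Re}\,g}{w_1-w_2},\qquad\tanh2q=\frac{2\,{\rm Im}\,g}{w_1+w_2},\qquad |p|<\frac\pi4,$$

and then

$$(\sigma-\sigma')^2=(w_1-w_2)^2+4({\rm Re}\,g)^2,\qquad(\sigma+\sigma')^2=(w_1+w_2)^2-4({\rm Im}\,g)^2 .$$

To solve Eq. (3.1), take the component of its right-hand side along $x_0'$, and divide the real part by $\sigma-\sigma'$ and the imaginary part by $\sigma+\sigma'$. The remaining component is divided by $\sigma$. The expansion parameter becomes

$$\eta=\frac{W'}{\sigma-\sigma'}\le\frac{W'}{w_1-w_2}\le\rho . \tag{3.10}$$

The series for $\tilde x$ is already exact at $W'=0$. Both expansions are now governed by the almost decoupled neutrinos alone. For example, $W'=1$ meV and $\sigma-\sigma'=41$ meV give $R_1(\eta)<10^{-3}$.

### 3.4 Optimality

For any given strengths, take $v_1=\sqrt{w_1}(0,0,1)^T$ and $v_k=\sqrt{w_k}(0,\sin\phi,\cos\phi)^T$ for $k\ge2$. The mass matrix reduces to a real $2\times2$ block, with

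$$\tan2\Theta=\frac{\rho\sin2\phi}{1+\rho\cos2\phi}.$$

The choice $\cos2\phi=-\rho$ saturates the first bound in Eq. (3.8). The choice $\phi=\pi/4$ gives

$$m_3=\frac{w_1}2\left(1+\rho+\sqrt{1+\rho^2}\right),\qquad\tan\Theta=\frac{\sqrt{1+\rho^2}-1}{\rho}.$$

These have branch points at $\rho=\pm i$, so their series diverge for every $\rho>1$. The odd coefficients of $\tan\Theta$ fall as $n^{-3/2}$, so Eq. (3.2) has the best possible geometric rate.

For the solar sector keep the same $v_1$, and take $v_2=\sqrt{w_2}(0,1,0)^T$ and $v_k=\sqrt{w_k}(\sin\phi,\cos\phi,0)^T$ for $k\ge3$. The same formulae now describe the light block, with $\rho$ replaced by $W'/w_2$. Since $\tilde\rho\to W'/w_2$ as $w_1\to\infty$, the threshold $\tilde\rho=1$ and the second bound in Eq. (3.8) are also optimal.

### 3.5 Comparison to Earlier Approaches

Ordinary perturbation theory can be applied to the real symmetric $6\times6$ form of $m$, whose eigenvalues are $\pm m_i$. The Rellich–Kato criterion ensures convergence when the operator norm of the perturbation is below half the gap [9]. In terms of the strengths this requires $\rho<1/2$, which already fails for the realistic case in Eq. (4.4) below. Part 2 of the lemma is an analogue of the Davis–Kahan $\sin2\Theta$ theorem [10]. The factor of two is gained by extending that bound to complex expansion parameters.

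The formulae of [5] assume $a'=b'=0$. As their authors note, they also omit the feedback of the 13 rotation on $\theta_{23}$. Eq. (3.3) has neither limitation.

As a check, consider constrained sequential dominance,

$$v_1=\frac{e\,(0,1,1)^T}{\sqrt Y},\qquad v_2=\frac{b\,(1,1,-1)^T}{\sqrt X},\qquad v_3=\frac{c'(0,0,1)^T}{\sqrt{X'}}.$$

The electron component of $x$ first appears in $x_2$, and gives

$$\theta_{13}=\frac{|b|^2|c'|^2Y^2}{4\sqrt2\,|e|^4XX'}+O(\rho^3). \tag{3.11}$$

For real $c'$ this agrees with Eq. (5.3) of [5]. That equation contains a further factor $\cos(2\arg c')$, whereas Eq. (3.11) shows that $|U_{e3}|$ is independent of this phase at this order.

## 4 Exact Bounds

### 4.1 The Allowed Neutrino Masses

The estimates $m_3\approx w_1$, $m_2\lesssim w_2$ and $m_1\lesssim w_3$ can be replaced by a complete answer. For given strengths with $\rho<1$, couplings producing the masses $m_1\le m_2\le m_3$ exist **if and only if**

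$$|m_3-w_1|+m_2+m_1\le W,\qquad m_1\le W' . \tag{4.1}$$

Every such spectrum occurs with every mixing matrix $U$. The proof is in Appendix B. In particular $(m_1+m_2)/m_3\le\rho$.

The necessary condition $\sum m_i\le\sum w_k$, which Eq. (4.1) contains, is immediate in the parametrisation of [8]. Singular values of sums of general matrices are governed by the Horn inequalities [11]. Eq. (4.1) shows that for a see-saw with a dominant neutrino two conditions suffice.

### 4.2 The Reactor Angle and the Expansion Parameter

With the texture zero $d=0$, the reactor angle comes entirely from the subdominant neutrinos. This led to the estimate $\theta_{13}\lesssim m_2/m_3$ [2]. Since $\Theta\ge\theta_{13}$ in this case, Eq. (3.8) gives the rigorous bound $\rho\ge\sin2\theta_{13}\approx0.30$.

The subdominant neutrinos must also supply the solar mass, and this strengthens the bound. Write $\rho=\sin2\Theta_0$ with $\Theta_0<\pi/4$. Appendix C shows that, for $d=0$,

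$$\tan\Theta_0\ge\frac{\sqrt{1+\sin(2\theta_{13}+\kappa)}}{c_{13}}-1 \tag{4.2}$$

for every $\kappa\in[0,\pi/2]$ such that

$$\sin\kappa\le\frac{m_2c_{12}^2-m_1s_{12}^2}{m_3+m_2s_{12}^2+m_1c_{12}^2}.$$

To first order this reads $\rho\gtrsim2\theta_{13}+(m_2c_{12}^2-m_1s_{12}^2)/m_3$.

With the values in Eq. (2.4), $\sin\kappa=0.09$ is allowed for every $m_1$. Hence $\tan\Theta_0>0.188$, and

$$\rho>0.36 \tag{4.3}$$

for any number of right-handed neutrinos, any $m_1$ and any phases. Appendix C also gives an example with four right-handed neutrinos and $\rho<0.41$. We have not determined the exact minimum within this interval.

For two right-handed neutrinos, the texture zero fixes the complex rotation angle [12]. Appendix D then gives

$$\rho=\frac{m_2^2|U_{e2}|^2+m_3^2|U_{e3}|^2}{m_2m_3\,(1-|U_{e1}|^2)}\approx0.57 . \tag{4.4}$$

Thus with $d=0$ the true expansion parameter is more than twice the nominal value 0.17, and more than three times that value in the minimal model.

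### 4.3 Leptogenesis Link

In [1] a link with leptogenesis is obtained under three assumptions: $d=0$, the dominant neutrino is the lightest, and the third neutrino decouples. A non-zero $\delta$ then indicates a non-zero leptogenesis phase, provided that there is no cancellation.

The proviso is needed because the total asymmetry depends on a combination of $\delta$ and the Majorana phase, which can vanish for any $\delta$ [12]. The flavoured asymmetries were analysed at leading order in [13]. An exact expression for $J$ in terms of the couplings was found in [6], where it was also shown that, for general textures, $J$ can be non-zero while all flavoured asymmetries vanish. We now show that this cannot happen under the assumptions of [1].

For $M_1\ll M_k$ the Standard Model decay asymmetries are [13,14]

$$\epsilon_\alpha=-K\,{\rm Im}\left[x_{0\alpha}^*(mx_0^*)_\alpha\right],\qquad K=\frac{3M_1}{16\pi v^2}, \tag{4.5}$$

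where $x_0=v_1/|v_1|$ and $v=174$ GeV. For $d=0$ and $W'=0$, Appendix D derives the identity

$$f_\tau\epsilon_\mu-f_\mu\epsilon_\tau=\frac{K\Lambda\,J}{1-|U_{e1}|^2},\qquad f_\mu+f_\tau=1, \tag{4.6}$$

which is exact in $m_2/m_3$ and $\theta_{13}$. The coefficients are given in Eq. (D.2). For the measured masses and angles, and for all phases, both $f_\mu$ and $f_\tau$ are positive and $\Lambda>0.72\,m_3$. It follows that

$$\max(|\epsilon_\mu|,|\epsilon_\tau|)\ \ge\ 2.2\,|J|\,Km_3\ \ge\ 0.07\,|\sin\delta|\,\frac{3M_1m_3}{16\pi v^2}. \tag{4.7}$$

The last factor is the Davidson–Ibarra upper bound on the total asymmetry [15]. A measurement of $\delta$ therefore guarantees a definite fraction of that value in at least one flavour, whatever the Majorana phase.

Additional heavy neutrinos shift each $\epsilon_\alpha$ by at most $KW'$. By section 3.3 they shift the masses and mixing by $O(W')$, so the bound is stable when $W'$ is small. We stress that Eq. (4.7) concerns the decay asymmetries. Their sum, weighted by washout, can still cancel in the final baryon asymmetry.

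## 5 Conclusions

Sequential dominance is single right-handed neutrino dominance applied twice, to the mass matrix and to its adjugate. One recursion gives all masses, angles and phases to any order, with an explicit error bound. It converges for $\rho,\tilde\rho<1$, and these thresholds are optimal.

We have also found the exact set of spectra allowed by given strengths. For the commonly assumed texture zero $d=0$, the data require $\rho>0.36$. Precision studies of such models should therefore treat the solar right-handed neutrino exactly, as in section 3.3. In the two right-handed neutrino limit, the qualitative link between $\delta$ and leptogenesis becomes the inequality in Eq. (4.7).

## A Proof of the Lemma

We use the Takagi factorisation [16]: a complex symmetric matrix equals $VDV^T$, with $V$ unitary and $D$ the diagonal matrix of its singular values. After a unitary change of basis, $x_0$ is the first basis vector and $S=\sigma\oplus S'$, where $S'$ has norm $\sigma'$. The map $\xi\mapsto\sigma\xi-S\xi^*$ is invertible on $x_0^\perp$, so Eq. (3.1) has a unique solution.

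For complex $t=(t_k)$ define

$$M(t)=S+\sum_kt_kz_kz_k^T,\qquad\bar M(t)=M(t^*)^*,\qquad\eta(t)=\frac{\sum_k|t_k||z_k|^2}{\sigma-\sigma'} .$$

On the convex domain $\mathcal D=\{t:\eta(t)<1\}$ we study the holomorphic equations

$$M(t)\,y=\lambda x,\qquad\bar M(t)\,x=\lambda'y . \tag{A.1}$$

The proof has five steps.

**1. An angle bound for complex $t$.** Take any solution with $x,y\neq0$. Rescaling the two vectors, which only changes $\lambda$ and $\lambda'$, we may write

$$x^*=\cos\alpha\;x_0+\sin\alpha\;n,\qquad y=\cos\beta\;x_0+\sin\beta\;n' .$$

Here $\alpha,\beta\in[0,\pi/2]$, and $n,n'$ are unit vectors orthogonal to $x_0$. Define

$$p=-\sin\alpha\;x_0+\cos\alpha\;n,\qquad q=-\sin\beta\;x_0+\cos\beta\;n' .$$

The pairs $(x^*,p)$ and $(y,q)$ are orthonormal, so $p^Tx=q^Ty^*=0$. The first of Eqs. (A.1) and the conjugate of the second then give

$$p^TM(t)\,y=0,\qquad q^TM(t^*)\,x^*=0 .$$

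Add these two equations. Because $S$ is symmetric, its contribution is

$$p^TSy+q^TSx^*=-(\sigma-n^TSn')\sin(\alpha+\beta),$$

whose modulus is at least $(\sigma-\sigma')\sin(\alpha+\beta)$. By the Cauchy–Schwarz and Bessel inequalities, any vector $z$ satisfies

$$|p^Tz||z^Ty|+|q^Tz||z^Tx^*|\le\sqrt{|p^Tz|^2+|z^Tx^*|^2}\,\sqrt{|z^Ty|^2+|q^Tz|^2}\le|z|^2 .$$

The other contributions therefore have total modulus at most $\sum_k|t_k||z_k|^2$, and

$$\sin(\alpha+\beta)\le\eta(t). \tag{A.2}$$

Call a solution *dominant* if $\alpha+\beta<\pi/2$. A dominant solution has $\alpha+\beta\le\arcsin\eta(t)$, and $|x^Ty|\ge|x||y|\cos(\alpha+\beta)>0$.

**2. Dominant solutions are non-degenerate.** Given a dominant solution, suppose that

$$M\zeta=\lambda\xi,\qquad\bar M\xi=\lambda'\zeta,\qquad y^T\xi=x^T\zeta=0 . \tag{A.3}$$

We claim that $\xi=\zeta=0$.

For every complex $s$ the pair $(x+s\xi,\,y+s\zeta)$ solves Eq. (A.1), and neither vector vanishes, because $x^Ty\ne0$. By Eq. (A.2) the continuous function $\alpha(s)+\beta(s)$ never equals $\pi/2$, so all these solutions are dominant. The first component of $x+s\xi$ therefore never vanishes, which forces $\xi\perp x_0$. If $\xi\neq0$, then $\alpha(s)\to\pi/2$ as $s\to\infty$, contradicting $\alpha\le\arcsin\eta(t)$. The same argument applies to $\zeta$.

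Now normalise the first components of $x$ and $y$ to one. Eq. (A.1) then has as many unknowns as equations. A null vector of its Jacobian satisfies

$$M\,\delta y=\lambda\,\delta x+\delta\lambda\;x,\qquad\bar M\,\delta x=\lambda'\,\delta y+\delta\lambda'\,y .$$

Write $\delta x=\xi+sx$ and $\delta y=\zeta+s'y$, with $y^T\xi=x^T\zeta=0$. The vector $M\zeta-\lambda\xi$ is a multiple of $x$. It is also annihilated by $y^T$, since $y^TM\zeta=\lambda x^T\zeta=0$, and so it vanishes. Likewise $\bar M\xi=\lambda'\zeta$.

Eq. (A.3) thus holds, and $\xi=\zeta=0$. The normalisation gives $s=s'=0$, and then $\delta\lambda=\delta\lambda'=0$. Hence the Jacobian is invertible.

**3. Continuation over $\mathcal D$.** By step 2 and the implicit function theorem, normalised dominant solutions are locally holomorphic functions of $t$. By step 1, those lying over a compact subset of $\mathcal D$ form a closed and bounded set. They therefore form a finite unbranched covering of $\mathcal D$.

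Since $\mathcal D$ is simply connected, the solution $x=y=x_0$, $\lambda=\lambda'=\sigma$ at $t=0$ extends holomorphically to all of $\mathcal D$. As $\mathcal D$ is a union of polydiscs centred at the origin, the Taylor series converges absolutely there. This proves part 4.

The map $(t,x,y,\lambda,\lambda')\mapsto(t^*,y^*,x^*,\lambda'^*,\lambda^*)$ preserves dominant solutions and fixes the one at $t=0$. Hence $y(t)=x(t^*)^*$ and $\beta(t)=\alpha(t^*)$.

**4. Real $t$.** We now have $y=x^*$ and $Mx^*=\lambda x$, so $|\lambda|$ is a singular value of $M$. Expanding this equation in powers of $t$ gives Eq. (3.1).

If $|\lambda|$ were degenerate, the Takagi factorisation on $x^\perp$, followed by a rephasing, would give $\xi\neq0$ with $\xi\perp x$ and $M\xi^*=\lambda\xi$. The pair $(\xi,\xi^*)$ would solve Eq. (A.3), which is impossible. Thus $|\lambda|$ never meets another singular value, and by continuity it remains the largest. Finally $\alpha=\beta=\Theta$ at $t_k=1$. This proves parts 1 and 2.

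**5. The remainder.** Set all $t_k=t$, and consider the circle $|t|=r/\eta$ with $r<1$. There $|x(t)-x_0|=\tan\alpha(t)$. Since $\beta(t)=\alpha(t^*)$, the average of $\tan\alpha$ over the circle equals the average of

$$\tfrac12(\tan\alpha+\tan\beta)\le\tfrac12\tan(\alpha+\beta)\le\frac r{2\sqrt{1-r^2}} .$$

Cauchy's formula gives

$$|x_n|\le\frac{\eta^n\,r^{1-n}}{2\sqrt{1-r^2}}\qquad(n\geq1).$$

Choose $r^2=1-1/n$, taking the limit $r\to0$ when $n=1$. Then $r^{1-n}\le\exp(1/2)<2$, so $|x_n|\le\sqrt n\,\eta^n$.

Using $n+1+j\le(n+1)(j+1)$ and the Cauchy–Schwarz inequality,

$$\sum_{j\ge0}\sqrt{n+1+j}\;\eta^j\le\sqrt{n+1}\,\Big(\sum_j\eta^j\Big)^{1/2}\Big(\sum_j(j+1)\eta^j\Big)^{1/2}=\frac{\sqrt{n+1}}{(1-\eta)^{3/2}} .$$

This proves the first bound in Eq. (3.2).

The remainder of $\lambda$ is $x_0^\dagger E\Delta^*$, where $\Delta=\sum_{j>n}x_j$ is orthogonal to $x_0$. The second bound follows from $|x_0^\dagger z||\Delta^\dagger z|\le\frac12|z|^2|\Delta|$. ∎

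## B Derivation of the Mass Inequalities

**Necessity.** Mirsky's inequality [16] states that the ordered singular values $s_i$ of two matrices obey

$$\sum_i|s_i(A)-s_i(B)|\le\|A-B\|_1,$$

where the trace norm $\|\cdot\|_1$ is the sum of the singular values. We have $\|v_kv_k^T\|_1=w_k$. Taking $A=m$ and $B=v_1v_1^T$ gives the first inequality in Eq. (4.1). Taking $B=v_1v_1^T+v_2v_2^T$, which has a zero singular value, gives the second.

**Sufficiency.** Assume Eq. (4.1), fix any $U$, and put $\omega=W-m_1$. Eq. (4.1) and $W<w_1$ imply

$$w_1+\omega\ge m_3+m_2,\qquad0<w_1-\omega\le m_3-m_2,\qquad\omega\ge w_2 .$$

We can therefore choose $z=p+iq$ with

$$(m_3-m_2)\cos2p=w_1-\omega,\qquad(m_3+m_2)\cosh2q=w_1+\omega .$$

Define

$$v_1=\sqrt{m_3}\,u_3\cos z+\sqrt{m_2}\,u_2\sin z,\qquad v'=-\sqrt{m_3}\,u_3\sin z+\sqrt{m_2}\,u_2\cos z,\qquad v''=\sqrt{m_1}\,u_1 .$$

These three vectors reproduce $m$. Their strengths are $w_1$, $\omega$ and $m_1$, and $v'\perp v''$. For $N=2$ we have $m_1=0$, and the construction is complete.

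For $N\ge3$, the list $(\omega,m_1,0,\dots,0)$ majorises $(w_2,\dots,w_N)$, because the totals agree and $\omega\ge w_2$. By the Schur–Horn theorem [16], some real symmetric matrix has the first list as its eigenvalues and the second as its diagonal. Hence there is a real orthogonal matrix $O$ with $w_k=O_{k1}^2\omega+O_{k2}^2m_1$ for $k\geq2$.

The vectors $v_k=O_{k1}v'+O_{k2}v''$ have the required strengths, and $\sum_{k\ge2}v_kv_k^T=v'v'^T+v''v''^T$. ∎

## C The Lower Bound on $\rho$

### C.1 Proof of Eq. (4.2)

Choose an orthonormal basis $(u,n,l)$, with $u\propto u_3$, in which the electron direction is $s_{13}u+c_{13}n$. The overlaps of $n$ with $u_1,u_2$ have moduli $c_{12},s_{12}$, and those of $l$ have moduli $s_{12},c_{12}$. In this basis $m_{un}=m_{ul}=0$, and

$$|m_{uu}|=m_3,\qquad|m_{nn}|\le m_2s_{12}^2+m_1c_{12}^2,\qquad|m_{ll}|\ge m_2c_{12}^2-m_1s_{12}^2 .$$

Because $d=0$, the vector $x_0=v_1/|v_1|$ has components $(pc_{13},-ps_{13},q)$, with complex $p,q$ and $|p|^2+|q|^2=1$. Part 2 of the lemma gives

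$$|p|\,c_{13}=\cos\Theta\ge\cos\Theta_0 . \tag{C.1}$$

Introduce the unitary matrix

$$Z=e^{-2i\arg p}\begin{pmatrix}-\sin\kappa&\cos\kappa\\ \cos\kappa&\sin\kappa\end{pmatrix}\oplus e^{-i\arg m_{ll}} .$$

The condition on $\kappa$ ensures that

$${\rm Re\,tr}(Zm)\ge|m_{ll}|-(m_3+|m_{nn}|)\sin\kappa\ge0 .$$

Since ${\rm Re}(v_k^TZv_k)\le w_k$, we find

$$W\ge{\rm Re\,tr}(Zm)-w_1\,{\rm Re}(x_0^TZx_0)\ge w_1\left[|p|^2\sin(2\theta_{13}+\kappa)-|q|^2\right].$$

Equivalently,

$$1+\rho\ge|p|^2\left[1+\sin(2\theta_{13}+\kappa)\right].$$

Inserting Eq. (C.1) and $1+\rho=\cos^2\Theta_0\,(1+\tan\Theta_0)^2$ gives Eq. (4.2). ∎

### C.2 Independence of the Lightest Mass

With $k=\sin\kappa$, the condition on $\kappa$ is

$$Am_2-Bm_1\ge k(m_3-m_2),\qquad A=c_{12}^2-ks_{12}^2-k,\qquad B=s_{12}^2+kc_{12}^2 .$$

For $A>B>0$ the left side is at least $\sqrt{(A^2-B^2)\Delta m_{21}^2}$. The right side is largest at $m_1=0$. For $k=0.09$ these two bounds are 3.86 meV and 3.74 meV, so the condition holds for every $m_1$.

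### C.3 An Example

Let $m_1=0$ and $r=m_2/m_3$, and let $U$ be real with a positive first row. We work in the mass basis, in units of $m_3$. Take $v_1=\sqrt h\,(\xi_1,\xi_2,-1)^T$, with

$$\xi_1=0.08,\qquad c_{12}\xi_1+s_{12}\xi_2=\tan\theta_{13}.$$

Then $d=0$ and $\xi_2=0.1535$. For $\ell=0.15$ set

$$\frac1h=\frac{\xi_1^2}{\ell}+\frac{\xi_2^2}{r+\ell}+\frac1{1+\ell}=0.9854,$$

so that $w_1=1.0453$.

This equation says that $-\ell$ is an eigenvalue of the real matrix $m-v_1v_1^T$. It is the only negative one, because $m$ is positive semidefinite. The trace norm of this matrix is therefore $1+r-w_1+2\ell$.

Its Takagi factorisation supplies three more right-handed neutrinos whose total strength equals that trace norm. This gives $\rho=0.408$.

## D Derivation of the Leptogenesis Identity

Take $N=2$ and $d=0$, and write

$$P=|U_{e2}|^2+|U_{e3}|^2,\qquad c_\Theta^2=|U_{e2}|^2/P,\qquad s_\Theta^2=|U_{e3}|^2/P .$$

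Let $\hat u_i=u_iU_{ei}^*/|U_{ei}|$ and $\varphi=\arg(U_{e3}^2/U_{e2}^2)$. A common rephasing of the lepton doublets leaves $\epsilon_\alpha$ unchanged and gives

$$m=m_2\hat u_2\hat u_2^T+m_3e^{i\varphi}\hat u_3\hat u_3^T,\qquad x_0=e^{i\gamma}(c_\Theta\hat u_3-s_\Theta\hat u_2).$$

The form of $x_0$ follows because it lies in the range of $m$ and has no electron component.

In the basis $(\hat u_2,\hat u_3)$ the matrix $V=(v_1,v_2)$ is invertible. Thus $m=VV^T$ implies $v_1^Tm^{-1}v_1=1$. If we define

$$he^{i\chi}=m_2c_\Theta^2+m_3s_\Theta^2e^{i\varphi},\qquad h>0,$$

this condition gives $w_1=m_2m_3/h$ and $e^{-2i\gamma}=e^{i(\chi-\varphi)}$.

The electron column of $m$ is $v_{2e}v_2$. Therefore

$$w_2=\frac{\sum_\alpha|m_{\alpha e}|^2}{|m_{ee}|}=\frac{m_2^2c_\Theta^2+m_3^2s_\Theta^2}{h},$$

which proves Eq. (4.4).

Next let $Q_\alpha=U_{e2}U_{\alpha3}U_{e3}^*U_{\alpha2}^*$, so that ${\rm Im}\,Q_\mu=-{\rm Im}\,Q_\tau=J$. Multiplying out,

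$$x_{0\alpha}^*(mx_0^*)_\alpha=m_3e^{i\chi}\Big(c_\Theta^2|U_{\alpha3}|^2-\frac{Q_\alpha}P\Big)+m_2e^{i(\chi-\varphi)}\Big(s_\Theta^2|U_{\alpha2}|^2-\frac{Q_\alpha^*}P\Big).$$

We take the imaginary part, using $h\sin\chi=m_3s_\Theta^2\sin\varphi$ and $h\sin(\chi-\varphi)=-m_2c_\Theta^2\sin\varphi$. The result is

$$\epsilon_\alpha=f_\alpha\,\epsilon+\frac{K\Lambda}P\,{\rm Im}\,Q_\alpha,\qquad\epsilon=-\frac Kh(m_3^2-m_2^2)\,s_\Theta^2c_\Theta^2\sin\varphi, \tag{D.1}$$

where

$$\begin{gathered}\Lambda=m_3\cos\chi-m_2\cos(\chi-\varphi),\\ f_\alpha=\frac{m_3^2|U_{\alpha3}|^2-m_2^2|U_{\alpha2}|^2-\left(m_3^2/|U_{e2}|^2-m_2^2/|U_{e3}|^2\right){\rm Re}\,Q_\alpha}{m_3^2-m_2^2}.\end{gathered} \tag{D.2}$$

Direct substitution gives $f_e=0$, and unitarity then gives $f_\mu+f_\tau=1$. Eliminating $\epsilon$ from Eq. (D.1) yields Eq. (4.6).

It remains to bound the coefficients for the values in Eq. (2.4).

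- The ratio $m_3s_\Theta^2/(m_2c_\Theta^2)=0.438$ is less than one. Hence $\cos\chi>0$ and $|\sin\chi|\le0.438$. This gives $\Lambda\ge0.898\,m_3-m_2>0.72\,m_3$.
- Since $|Q_\alpha|\le\frac12|U_{e2}U_{e3}|$, the last two terms in the numerator of $f_\alpha$ have total modulus below $0.12\,m_3^2$. Both $|U_{\mu3}|^2$ and $|U_{\tau3}|^2$ exceed 0.4, so $f_\mu$ and $f_\tau$ are positive.

The left side of Eq. (4.6) therefore has modulus at most $\max(|\epsilon_\mu|,|\epsilon_\tau|)$. With $P=0.320$ this proves Eq. (4.7). ∎
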